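\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vv}{\mathsf{v}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Range}{Range}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\begin{document}
\title[The Jia--\v Sver\'ak criterion]{A short proof of the Jia--\v Sver\'ak criterion for non-uniqueness of Leray--Hopf solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and \v Sver\'ak showed that Leray--Hopf solutions of the 3d Navier--Stokes equations are not unique if an eigenvalue reaches the imaginary axis, in a generic way, along a curve of scale invariant solutions. We give a short proof of their theorem. The linearized Duhamel formula is a convolution equation in $\log t$, and we solve it by Plancherel's theorem. The semigroup of the linearized operator, its growth bounds and its spectral projections, on which the earlier arguments rest, are not needed.
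\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Navier--Stokes initial value problem in $\R^3\times(0,\infty)$, written as
\begin{equation}\label{NS}
\partial_tu-\Delta u=B(u,u),\qquad \dv u=0,\qquad u(\cdot,0)=v_0 .
\end{equation}
Here $B(f,g):=-\mathbb P(f\cdot\nabla g)$ and $\mathbb P$ is the Helmholtz projection. A \emph{Leray--Hopf solution} is a weak solution in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ which obeys the energy inequality from time $0$ and from almost every later time.

The equations are preserved by $u(x,t)\to\lambda u(\lambda x,\lambda^2t)$. By a \emph{scale invariant datum} we mean a divergence free field $a\in C^\infty(\R^3\setminus\{0\})$ which is homogeneous of degree $-1$. Following \cite{JS}, put
\begin{gather*}
\LL:=\Delta+\frac x2\cdot\nabla+\frac12,\qquad X:=\{\phi\in L^2\cap L^4(\R^3):\ \dv\phi=0\},\\
\DD:=\{\phi\in X:\ \partial_j\phi,\ \partial_{ij}\phi,\ x\cdot\nabla\phi\in X\}.
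\end{gather*}
We call $U$ a \emph{profile} for $a$ if
\begin{equation}\label{profile}
\LL U+B(U,U)=0,\qquad U-e^{\Delta}a\in\DD .
\end{equation}
Then $t^{-1/2}U(x/\sqrt t)$ is a scale invariant solution with datum $a$. The profiles considered in \cite{JS} satisfy $\nabla^k(U-e^\Delta a)=O((1+|x|)^{-3-k})$ for all $k\ge0$, see \cite[Theorem 4.1]{JS14}, so they fit this definition. The linearization at $U$ is
\[
\LL_U:=\LL+K_U:\DD\to X,\qquad K_U\phi:=B(U,\phi)+B(\phi,U).
\]

Jia and \v Sver\'ak fix a scale invariant datum $u_0$ and follow a curve of profiles $U_\sigma$ for $\sigma u_0$, $0\le\sigma\le\sigma_0$. Along the curve $U_\sigma-\sigma e^\Delta u_0$ varies continuously in $\DD$. Write $\LL_\sigma:=\LL_{U_\sigma}$. Their two scenarios are the following, in which $\kappa>0$ is a constant and ``simple'' means algebraically simple.

\medskip
({\bf A}) For $\sigma\le\sigma_0$, the only possible eigenvalues of $\LL_\sigma$ with real part $\ge-\kappa$ are a pair of simple eigenvalues $\lambda_1(\sigma),\overline{\lambda_1(\sigma)}$. Their real part is negative for $\sigma<\sigma_0$. At $\sigma_0$ one has $\re\lambda_1=0$, $\im\lambda_1>0$ and $\frac{d}{d\sigma}\re\lambda_1>0$.

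\medskip
({\bf B}) For $\sigma\le\sigma_0$, the only possible eigenvalue of $\LL_\sigma$ with real part $\ge-\kappa$ is a simple eigenvalue $\lambda_1(\sigma)$. It is negative for $\sigma<\sigma_0$ and vanishes at $\sigma_0$.

\medskip
\noindent
In case ({\bf B}), with $\vv$ spanning $\ker\LL_{\sigma_0}$, they add the non-degeneracy conditions
\begin{equation}\label{nondeg}
K_{U_{\sigma_0}}e^\Delta u_0\notin\Range\LL_{\sigma_0},\qquad B(\vv,\vv)\notin\Range\LL_{\sigma_0}.
\end{equation}
Our aim is a simpler proof of their main result, \cite[Theorem 1.3]{JS}.

\begin{theorem}[Jia--\v Sver\'ak]\label{main}
Assume {\rm({\bf A})}, or assume {\rm({\bf B})} and \eqref{nondeg}. Then there is a compactly supported, divergence free $v_0\in C^\infty(\R^3\setminus\{0\})$, with $|v_0(x)|=O(1/|x|)$ near the origin, for which \eqref{NS} has two different Leray--Hopf solutions. Both are smooth in $\R^3\times(0,1)$.\footnote{This is the smoothness established in \cite[Section 5]{JS}. Theorem 5.2 of the arXiv version prints $(0,\infty)$ for the time interval, but the argument there gives $(0,1)$, as in its Theorem 5.1. We claim no regularity at large times.}
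\end{theorem}

The difficulty lies in passing from profiles, which have infinite energy, to compactly supported data. For a scale invariant datum, Euler's identity gives $\curl(a\times x)=2a+x\cdot\nabla a=a$. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball and set
\begin{equation}\label{cutoff}
a_\rho:=\curl\big(\chi(x/\rho)\,a\times x\big),\qquad\rho>0.
\end{equation}
This field is divergence free, compactly supported, smooth off the origin and equal to $a$ for $|x|<\rho$. In particular $a_\rho\in L^2$.

\begin{theorem}\label{loc}
Let $U$ be any profile for a scale invariant datum $a$. For every sufficiently large $\rho$ there is a Leray--Hopf solution $u$ with datum $a_\rho$, smooth in $\R^3\times(0,1)$, such that
\begin{equation}\label{limit}
\sqrt t\,u(\sqrt t\,\cdot,t)\to U\quad\text{in }L^\infty(\R^3)\text{ as }t\to0+.
\end{equation}
If $\LL_U$ has an eigenvalue with positive real part, there is a continuum of such solutions.
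\end{theorem}

Theorem \ref{main} follows, because ({\bf A}) produces an unstable profile and ({\bf B}) produces two profiles with one datum.

The idea of the proof can be seen on the scalar equation
\[
\phi'-\lambda\phi=f,\qquad \tau=\log t\in(-\infty,0],
\]
for functions which decay like $e^{\delta\tau}$. If $\re\lambda<\delta$ one integrates from $\tau=-\infty$. If $\re\lambda>\delta$ one integrates from the other end, and may add any multiple of $e^{\lambda\tau}$. To do the same with $\LL_U$ in place of $\lambda$, one must split the space and estimate the evolution on each piece. However, after conjugation by $e^{\delta\tau}$, the single Fourier multiplier $(\delta+i\omega-\lambda)^{-1}$ solves the equation in both cases. For operators on a Hilbert space it is enough that the multiplier be bounded on one vertical line. We shall see that this holds on almost every line, whatever the profile.

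\medskip
The uniqueness question goes back to Leray \cite{Le}; the views of Hopf and Ladyzhenskaya are recounted in \cite{JS}. After the numerical work \cite{GS}, Albritton, Bru\'e and Colombo \cite{ABC} proved non-uniqueness with a force. Hou, Wang and Yang \cite{HWY} then obtained the conclusion of Theorem \ref{main} unconditionally, through a computer-assisted construction of an unstable profile. Their proof was formalized in \cite{Lean}, and other unconditional constructions have followed, such as \cite{CIJP,HQSZ}. We do not construct an unstable profile here, nor do we verify ({\bf A}) or ({\bf B}).

The closest earlier argument is \cite[Section 2]{HWY}, summarized in \cite[Section 3.1]{Lean}. Up to technical hypotheses, the second half of Theorem \ref{loc} is proved there, and a version with sharper regularity is \cite[Theorem 1.2]{IJP}. The idea of truncating and creating non-uniqueness in a single fixed point is due to \cite{HWY}, and we use it. The original proof treats these in turn, and its truncation requires the spectrum to lie in $\re\lambda<\frac18$.

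Both \cite{JS} and \cite{HWY} rely on the following linear theory: the construction of $e^{\tau\LL_U}$ with its smoothing estimates, a bound on its essential spectrum, the Riesz projection on the unstable modes, and growth estimates on the two invariant subspaces. Our simplification is to replace all of it by Lemmas \ref{line} and \ref{right}. Besides textbook functional analysis and the heat equation, the proof uses only Leray's existence theorem and the smoothness of strong solutions.

The devices themselves are not new. Inverting on a line free of eigenvalues is classical for equations on cylinders and cones \cite{AN,Ko}. Fourier multipliers on weighted Sobolev spaces of trajectories were used to build invariant manifolds in \cite{FS,PZ}. Lemma \ref{free} and the compactness of $K_U$ are variants of \cite[Lemmas 2.1 and 2.2]{JS}, and are proved below. Section 4 contains the standard arguments for a simple eigenvalue and a fold \cite{Ki}, which \cite{JS} also uses. For radial $\chi$, \eqref{cutoff} is the cutoff in \cite[(4)]{Lean}.

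\section{Properties of $\LL$ and $\LL_U$}

We write $H^k$ for the divergence free fields in $W^{k,2}(\R^3)$, and complexify spaces when needed. Profiles and their perturbations will all belong to the Hilbert space
\[
E:=\{f\in L^6(\R^3):\ \dv f=0,\ \nabla f\in W^{1,2}\},\qquad\|f\|_E:=\|\nabla f\|_{W^{1,2}}.
\]
By Sobolev's inequality $\DD\subset H^2\subset E\subset W^{1,6}\subset L^\infty$, and
\begin{equation}\label{bil}
\|B(f,g)\|_{H^1}\le C\big(\|f\|_{L^\infty}\|\nabla g\|_{W^{1,2}}+\|\nabla f\|_{L^4}\|\nabla g\|_{L^4}\big)\le C\|f\|_E\|g\|_E.
\end{equation}
The dilations $\Lambda_sf:=e^{s/2}f(e^{s/2}\,\cdot)$ satisfy
\begin{equation}\label{scal}
\begin{aligned}
\|\Lambda_sf\|_{L^2}&=e^{-s/4}\|f\|_{L^2},&\qquad\|\nabla\Lambda_sf\|_{L^2}&=e^{s/4}\|\nabla f\|_{L^2},\\
\Lambda_se^{t\Delta}&=e^{te^{-s}\Delta}\Lambda_s,& B(\Lambda_sf,\Lambda_sf)&=e^s\Lambda_sB(f,f).
\end{aligned}
\end{equation}
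The only evolution operator we need is the heat flow in similarity variables,
\[
S(s):=\Lambda_se^{(e^s-1)\Delta}=e^{(1-e^{-s})\Delta}\Lambda_s,\qquad s\ge0.
\]

\begin{lemma}\label{free}
For $f\in H^1$ and $s>0$,
\begin{equation}\label{S}
\|S(s)f\|_{H^{11/4}}\le Ce^{-s/4}(1+s^{-7/8})\|f\|_{H^1}.
\end{equation}
If $\re\lambda>-\frac14$, then
\[
R(\lambda)f:=\int_0^\infty e^{-\lambda s}S(s)f\,ds
\]
is the unique $\phi\in\DD$ with $(\lambda-\LL)\phi=f$.
\end{lemma}

\begin{proof}
For $s\le1$, \eqref{S} holds because $\Lambda_s$ is uniformly bounded on $H^1$ and $\|e^{t\Delta}\|_{H^1\to H^{11/4}}\le Ct^{-7/8}$ for $t\le1$. For $s\ge1$, use the first identity in \eqref{scal} and the uniform boundedness of $e^{(1-e^{-s})\Delta}:H^0\to H^{11/4}$.

Hence $\phi=R(\lambda)f$ lies in $H^{11/4}\subset W^{2,2}\cap W^{2,4}$. Differentiating the definition of $S$ gives $\partial_sS(s)f=\LL S(s)f$. Multiplying by $e^{-\lambda s}$ and integrating, we get $(\lambda-\LL)\phi=f$ in distributions. Since $f\in H^1\subset X$, this equation shows that $x\cdot\nabla\phi\in X$, so $\phi\in\DD$. Uniqueness follows from the identity
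\[
\re\langle(\lambda-\LL)\phi,\phi\rangle_{L^2}=\|\nabla\phi\|_{L^2}^2+\big(\re\lambda+\tfrac14\big)\|\phi\|_{L^2}^2,\qquad\phi\in\DD.\qedhere
\]
\end{proof}

By \eqref{S}, $R(\lambda):H^1\to H^{11/4}$ is holomorphic in $\re\lambda>-\frac14$. The uniqueness statement gives the resolvent identity, and so $R'(\lambda)=-R(\lambda)^2$. For $U\in E$ define
\[
A_U(\lambda):=R(\lambda)K_U:E\to E.
\]
Lemma \ref{free} and \eqref{bil} show that, for $f\in H^1$ and $\re\lambda>-\frac14$,
\begin{equation}\label{dict}
\phi\in\DD,\ \ (\lambda-\LL_U)\phi=f\quad\Longleftrightarrow\quad\phi\in E,\ \ \phi-A_U(\lambda)\phi=R(\lambda)f.
\end{equation}
A scale invariant datum $a$ is the sum of $a_1\in L^2$ and $a-a_1\in E$, so $e^\Delta a\in E$. Also $\LL e^\Delta a=0$, because $e^{t\Delta}a$ is scale invariant. Thus, in the same way,
\begin{equation}\label{dict2}
U\text{ is a profile for }a\quad\Longleftrightarrow\quad U\in E,\ \ U=e^\Delta a+R(0)B(U,U).
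\end{equation}

\begin{lemma}\label{line}
Let $U\in E$. Then $A_U(\lambda)$ is compact for $\re\lambda>-\frac14$. For all but countably many $\delta>0$, the operator $I-A_U(\lambda)$ is invertible on the whole line $\re\lambda=\delta$, and
\begin{equation}\label{good}
\sup_{\omega\in\R}\big\|(I-A_U(\delta+i\omega))^{-1}\big\|_{E\to E}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
First, $K_U:E\to H^0$ is compact. Indeed, on any region $\Omega$,
\[
\|U\cdot\nabla\phi+\phi\cdot\nabla U\|_{L^2(\Omega)}\le\|U\|_{L^6(\Omega)}\|\nabla\phi\|_{L^3(\Omega)}+\|\nabla U\|_{L^2(\Omega)}\|\phi\|_{L^\infty(\Omega)}.
\]
So the contribution of $\{|x|<r\}$ is compact by Rellich's theorem, and that of $\{|x|\ge r\}$ tends to zero in operator norm as $r\to\infty$.

Now $S(s):H^0\to E$ is strongly continuous for $s>0$. Hence $S(s)K_U:E\to E$ is compact and norm continuous for $s>0$. By \eqref{bil} and \eqref{S} its norm is at most $Ce^{-s/4}(1+s^{-7/8})$. Its Laplace transform $A_U(\lambda)$ is therefore compact and holomorphic. It tends to zero in norm as $\lambda\to+\infty$ by dominated convergence, and at both ends of each vertical line by the Riemann--Lebesgue lemma.

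The analytic Fredholm theorem \cite[Theorem VI.14]{RS} states that if $A(\lambda)$ is a holomorphic family of compact operators on a connected open subset of $\C$, and $I-A(\lambda)$ is invertible at one point, then it is invertible outside a discrete set. This applies to $A_U$, and only countably many vertical lines meet the discrete set. On any other line $(I-A_U)^{-1}$ is continuous and tends to $I$ at infinity, which gives \eqref{good}.
\end{proof}

\section{The perturbed system as a convolution equation}

In this section we fix a real $U\in E$ and a number $\delta>0$ for which \eqref{good} holds. For a Hilbert space $Z$, let $Y(Z)$ be the space of functions $\phi:(-\infty,0]\to Z$ with
\[
\|\phi\|_{Y(Z)}:=\|e^{-\delta\tau}\phi\|_{W^{1,2}((-\infty,0);Z)}<\infty,
\]
and put $Y:=Y(E)$. By the one-dimensional Sobolev inequality such functions are continuous, and
\begin{equation}\label{decay}
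\|\phi(\tau)\|_Z\le Ce^{\delta\tau}\|\phi\|_{Y(Z)}.
\end{equation}
The Duhamel operator in similarity variables is
\[
(Gf)(\tau):=\int_0^\infty S(s)f(\tau-s)\,ds.
\]
For $f_0\in H^1$ and $\re\lambda\ge0$ it satisfies
\begin{equation}\label{exp}
G(e^{\lambda\tau}f_0)=e^{\lambda\tau}R(\lambda)f_0.
\end{equation}
The shifts $f\mapsto f(\cdot-s)$, $s\ge0$, are contractions of $Y(H^1)$, so \eqref{S} shows that $G:Y(H^1)\to Y$ is bounded. By \eqref{bil}, \eqref{decay} and the Leibniz rule, $B:Y\times Y\to Y(H^1)$ is bounded. Hence
\begin{equation}\label{GB}
\|GB(\phi,\psi)\|_Y\le C\|\phi\|_Y\|\psi\|_Y.
\end{equation}
Likewise $T:=I-GK_U$ is a bounded operator on $Y$.

\begin{lemma}\label{right}
$T$ has a bounded right inverse $Q:Y\to Y$. If $\LL_U$ has an eigenvalue with real part greater than $\delta$, then $\ker T\ne\{0\}$.
\end{lemma}

\begin{proof}
Let $N(s):=e^{-\delta s}S(s)K_U$ for $s>0$ and $N(s):=0$ for $s\le0$. This kernel is integrable in the operator norm of $E$, and
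\[
\widehat N(\omega)=\int e^{-i\omega s}N(s)\,ds=A_U(\delta+i\omega).
\]
Given $g\in Y$, let $\gamma\in W^{1,2}(\R;E)$ be the even extension of $e^{-\delta\tau}g$, and define $\psi$ by
\[
\widehat\psi(\omega):=\big(I-A_U(\delta+i\omega)\big)^{-1}\widehat\gamma(\omega).
\]
Then $\psi-N*\psi=\gamma$ on $\R$. Since $E$ is a Hilbert space, Plancherel's theorem and \eqref{good} give $\|\psi\|_{W^{1,2}(\R;E)}\le C\|g\|_Y$. For $\tau\le0$, the convolution $(N*\psi)(\tau)$ involves only the values of $\psi$ on $(-\infty,0]$. Multiplying the equation by $e^{\delta\tau}$ and taking real parts, we find that $Qg:=e^{\delta\tau}\re\psi|_{\tau\le0}$ satisfies $TQg=g$.

Suppose $\LL_U\Phi=\lambda\Phi$ with $0\ne\Phi\in\DD$ and $\re\lambda>\delta$. By \eqref{exp} and \eqref{dict},
\[
T(e^{\lambda\tau}\Phi)=e^{\lambda\tau}\big(\Phi-A_U(\lambda)\Phi\big)=0.
\]
The real and imaginary parts of $e^{\lambda\tau}\Phi$ belong to $Y$, and they are not both zero.
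\end{proof}

\begin{theorem}\label{fixed}
If $\|g\|_Y$ is sufficiently small, the equation
\begin{equation}\label{nonlin}
\phi=g+GK_U\phi+GB(\phi,\phi)
\end{equation}
has a solution $\phi\in Y$. If moreover $\LL_U$ has an eigenvalue with real part greater than $\delta$, it has a continuum of solutions in $Y$.
\end{theorem}

\begin{proof}
By \eqref{GB} there is $M>0$ with $\|QGB(\phi,\psi)\|_Y\le M\|\phi\|_Y\|\psi\|_Y$. Put $r=1/(4M)$. Suppose $\|Qg\|_Y\le r/4$, and take any $k\in\ker T$ with $\|k\|_Y\le r/4$. The map
\[
\phi\mapsto k+Qg+QGB(\phi,\phi)
\]
preserves the closed ball of radius $r$ in $Y$ and has Lipschitz constant $\frac12$ there. Applying $T$, we see that its fixed point solves \eqref{nonlin}. Different $k$ give different solutions, since $k=\phi-Qg-QGB(\phi,\phi)$. The choice $k=0$ is always available, and Lemma \ref{right} supplies a continuum of choices in the second case.
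\end{proof}

\section{The two bifurcation scenarios}

Put $h:=e^\Delta u_0$, $U_*:=U_{\sigma_0}$ and $A:=A_{U_*}$. By \eqref{dict2}, the profiles for $\sigma u_0$ are given by the zeros of the smooth map
\[
F:E\times\R\to E,\qquad F(U,\sigma):=U-\sigma h-R(0)B(U,U).
\]
We have $\partial_UF(U_*,\sigma_0)=I-A(0)$. Each derivative which we invert below is a compact perturbation of the identity, by Lemma \ref{line}. So it suffices to check injectivity.

\begin{lemma}\label{caseA}
Under {\rm({\bf A})}, there are $\sigma$ and a profile $U$ for $\sigma u_0$ such that $\LL_U$ has an eigenvalue with positive real part.
\end{lemma}

\begin{proof}
Zero is not an eigenvalue of $\LL_{\sigma_0}$, so $I-A(0)$ is injective by \eqref{dict}. By the implicit function theorem, the zeros of $F$ near $(U_*,\sigma_0)$ form a smooth curve parametrized by $\sigma$. For $\sigma\le\sigma_0$ close to $\sigma_0$ it agrees with the given continuous curve, and we keep the notation $U_\sigma$.

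Let $\lambda_*=\lambda_1(\sigma_0)$, and let $\Phi$ be a corresponding eigenfunction with $\|\Phi\|_E=1$. Consider the equations
\[
\phi-A_{U_\sigma}(\lambda)\phi=0,\qquad\langle\phi,\Phi\rangle_E=1
\]
for complex $(\phi,\lambda)$. Since $A'(\lambda_*)\Phi=-R(\lambda_*)A(\lambda_*)\Phi=-R(\lambda_*)\Phi$, their derivative in $(\phi,\lambda)$ at $(\Phi,\lambda_*,\sigma_0)$ is
\[
(\psi,\mu)\mapsto\big(\psi-A(\lambda_*)\psi+\mu R(\lambda_*)\Phi,\ \langle\psi,\Phi\rangle_E\big).
\]
If this vanishes, then $(\LL_{\sigma_0}-\lambda_*)\psi=\mu\Phi$ by \eqref{dict}. As $\lambda_*$ is simple, $\mu=0$ and $\psi\in\C\Phi$, whence $\psi=0$.

The implicit function theorem and \eqref{dict} now give an eigenvalue $\lambda(\sigma)$ of $\LL_{U_\sigma}$, smooth near $\sigma_0$, with $\lambda(\sigma_0)=\lambda_*$. By ({\bf A}), $\re\lambda(\sigma)=\re\lambda_1(\sigma)$ for $\sigma\le\sigma_0$ close to $\sigma_0$. Hence $\re\lambda'(\sigma_0)>0$, and $\re\lambda(\sigma)>0$ for $\sigma$ slightly greater than $\sigma_0$.
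\end{proof}

\begin{lemma}\label{caseB}
Under {\rm({\bf B})} and \eqref{nondeg}, there is $\sigma$ for which $\sigma u_0$ has two different profiles.
\end{lemma}

\begin{proof}
Take $\vv$ real with $\|\vv\|_E=1$, and let $\Theta(U,\sigma):=(F(U,\sigma),\langle U-U_*,\vv\rangle_E)$. The derivative of $\Theta$ at $(U_*,\sigma_0)$ is
\[
J(\psi,\mu)=\big(\psi-A(0)\psi-\mu h,\ \langle\psi,\vv\rangle_E\big).
\]
If $J(\psi,\mu)=0$, then $(I-A(0))(\psi-\mu h)=\mu R(0)K_{U_*}h$. By \eqref{dict} and the first condition in \eqref{nondeg}, $\mu=0$. Then $\psi\in\R\vv$, whence $\psi=0$.

So $\Theta$ is a local diffeomorphism, and $(U(s),\sigma(s)):=\Theta^{-1}(0,s)$ is a smooth curve of zeros of $F$ along which the $U(s)$ are distinct. Since $J(\vv,0)=(0,1)$, we have $U'(0)=\vv$ and $\sigma'(0)=0$. Differentiating $F(U(s),\sigma(s))=0$ twice gives
\[
(I-A(0))U''(0)-\sigma''(0)h=2R(0)B(\vv,\vv).
\]
By \eqref{dict} and the second condition in \eqref{nondeg}, $\sigma''(0)\ne0$. Thus $\sigma(s)$ has a strict local extremum at $0$, and $\sigma(s_1)=\sigma(s_2)$ for some $s_1<0<s_2$.
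\end{proof}

\section{Localization of scale invariant solutions}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{loc}}}]
By Lemma \ref{line} we can choose $\delta\in(0,\frac14)$ satisfying \eqref{good}. If $\LL_U$ has an eigenvalue $\lambda$ with $\re\lambda>0$, we also require $\delta<\re\lambda$.

We first estimate the error made by truncating. Let $w:=a_1-a\in E$. By homogeneity $\Lambda_\tau a=a$ and $a_\rho-a=\Lambda_{-2\log\rho}\,w$. Set
\[
g(\tau):=e^\Delta\Lambda_\tau a_\rho-e^\Delta a=e^\Delta\Lambda_{\tau-2\log\rho}\,w.
\]
The derivative $g'$ is given by the last expression with $w$ replaced by $\frac12(w+x\cdot\nabla w)\in C_c^\infty$. Since $\|e^\Delta f\|_E\le C\|\nabla f\|_{L^2}$, \eqref{scal} yields
\[
\|g(\tau)\|_E+\|g'(\tau)\|_E\le C\rho^{-1/2}e^{\tau/4}.
\]
As $\delta<\frac14$, we get $\|g\|_Y\le C\rho^{-1/2}$. Hence Theorem \ref{fixed} applies for all large $\rho$.

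Let $\phi\in Y$ solve \eqref{nonlin}, and put $V:=U+\phi$. By \eqref{decay}, $V$ is bounded and continuous in $E$, and $V(\tau)\to U$ as $\tau\to-\infty$. By \eqref{dict2} and \eqref{exp} we have $U=e^\Delta a+GB(U,U)$. Adding this to \eqref{nonlin}, we obtain
\begin{equation}\label{V}
V(\tau)=e^\Delta\Lambda_\tau a_\rho+\int_0^\infty S(s)B(V,V)(\tau-s)\,ds.
\end{equation}
Define
\[
u(x,t):=\frac1{\sqrt t}\,V\Big(\frac x{\sqrt t},\log t\Big),\qquad0<t\le1,
\]
so that $V(\tau)=\Lambda_\tau u(e^\tau)$. Then \eqref{limit} holds because $E\subset L^\infty$, and different $\phi$ give different $u$.

It remains to see that $u$ is a Leray--Hopf solution. With $t=e^\tau$ and $r=e^{\tau-s}$, the relations \eqref{scal} give
\[
\Lambda_{-\tau}S(s)B(V,V)(\tau-s)=r\,e^{(t-r)\Delta}B(u,u)(r).
\]
So \eqref{V} becomes
\[
u(t)=e^{t\Delta}a_\rho+\int_0^te^{(t-r)\Delta}B(u,u)(r)\,dr.
\]
By \eqref{bil} and \eqref{scal}, $\|B(u,u)(t)\|_{L^2}\le Ct^{-3/4}$. Thus $u$ solves the heat equation with datum in $L^2$ and force in $L^1(0,1;L^2)$. Consequently $u\in C([0,1];L^2)\cap L^2(0,1;H^1)$, it is a weak solution of \eqref{NS}, and for $0\le t_0\le t_1\le1$
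\[
\tfrac12\|u(t_1)\|_{L^2}^2+\int_{t_0}^{t_1}\|\nabla u\|_{L^2}^2\,dt=\tfrac12\|u(t_0)\|_{L^2}^2+\int_{t_0}^{t_1}\langle B(u,u),u\rangle_{L^2}\,dt.
\]
The last integrand vanishes, since $u(t)\in E\cap L^2=H^2$ for $t>0$. Hence $u$ is a Leray--Hopf solution on $[0,1]$.

We finish with two classical facts \cite{Le,RRS}. A Leray--Hopf solution which is bounded in $H^1$ on a time interval is smooth in the interior of that interval. Since $\|\nabla u(t)\|_{L^2}\le Ct^{-1/4}$ by \eqref{scal}, $u$ is smooth in $\R^3\times(0,1)$. Also, every divergence free $L^2$ field is the datum of a global Leray--Hopf solution. Applying this to $u(1)$ extends $u$ to all $t>0$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main}}}]
Take $\sigma$ from Lemma \ref{caseA} or Lemma \ref{caseB}. Put $a=\sigma u_0$ and $v_0=a_\rho$ with $\rho$ large. By \eqref{cutoff}, $v_0$ has the required properties. In case ({\bf A}), $a$ has an unstable profile, and Theorem \ref{loc} gives a continuum of Leray--Hopf solutions with datum $v_0$. In case ({\bf B}), $a$ has two different profiles, and we apply Theorem \ref{loc} to both with the same $\rho$. The two solutions have the datum $v_0$, and they differ because their limits in \eqref{limit} do.
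\end{proof}

\end{document}
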